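\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Dt}{\mathscr{D}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\pt}{\partial}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Diag}{Diag}

\title{A short proof of global existence\\ for expanding Van der Waals gases}
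\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of M.~L\'ecureux-Mercier's theorem on global smooth solutions of the Euler equations for a Van der Waals gas. We write the system along the straight lines $x=y+tu_0(y)$. After a rescaling, every term besides the time derivative is either a damping or has a coefficient integrable in time. The ordinary $\HH^m$ energy estimate is then uniform in time, and one contraction gives the solution on the whole of $\R_+$.

\medskip
\noindent\textit{Mathematics Subject Classification:} 35L60, 35Q31, 76N10.
\end{abstract}

\section{Introduction}

We study the global solvability in $\R^d$ of the Euler equations
\begin{equation}\label{eq:euler}
\left\{\begin{aligned}
&\pt_t\rho+\dv(\rho u)=0\,,\\
&\pt_t(\rho u)+\dv(\rho u\otimes u)+\nabla p=0\,,\\
&\pt_tE+\dv\big((E+p)u\big)=0\,,\qquad E=\rho\big(e+\tfrac12|u|^2\big)\,.
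\end{aligned}\right.
\end{equation}
The gas obeys the Van der Waals law $p(1/\rho-b)=\mathfrak RT$, with covolume $b\geq0$ and constant specific heat $c_v>0$. With $\gamma_0=1+\mathfrak R/c_v>1$, its internal energy and pressure are the following functions of the density $\rho$ and the entropy $s$:
\begin{equation}\label{eq:state}
e=\Big(\frac{\rho}{1-b\rho}\Big)^{\gamma_0-1}\exp\frac{s}{c_v}\,,\qquad
p=(\gamma_0-1)\Big(\frac{\rho}{1-b\rho}\Big)^{\gamma_0}\exp\frac{s}{c_v}\,.
\end{equation}

For a perfect gas ($b=0$), D.~Serre \cite{Serre} obtained global smooth solutions when the density is small and the velocity is close to an expanding linear field. M.~Grassin \& D.~Serre \cite{GS} and M.~Grassin \cite{Grassin} allowed general expanding velocities. X.~Blanc, R.~Danchin, B.~Ducomet \& \v S.~Ne\v casov\'a \cite{BDDN} later treated fractional regularity and Poisson or Helmholtz couplings in the isentropic case. The result for $b>0$ is due to M.~L\'ecureux-Mercier \cite[Theorem 1.1]{LM}. As in that paper, $m$ denotes an integer.

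\begin{theorem}\label{thm:main}
Let $m>1+d/2$, and assume that $\nu=\frac{\gamma_0+1}{\gamma_0-1}$ is an integer at least $2$, or that $\nu\geq m$. Consider initial data $(\rho_0,u_0,s_0)$ with $0\leq\rho_0\leq1/b$ such that
\begin{description}
\item[(H1)] $\|(\pi_0,s_0)\|_{\HH^m}\leq\varepsilon_0$, where $\pi_0=\big(\frac{\rho_0}{1-b\rho_0}\big)^{\frac{\gamma_0-1}2}\exp(s_0/c_v)$,
\item[(H2)] $\D u_0\in\LL^\infty$ and $\D^2u_0\in\HH^{m-1}$,
\item[(H3)] $\dist(\mathrm{Spec}\,\D u_0(x),\R_-)\geq\delta>0$ for all $x\in\R^d$,
\item[(H4)] $\rho_0$ and $s_0$ are compactly supported.
\end{description}
Then the Burgers problem
\begin{equation}\label{eq:burgers}
\pt_t\bar u+(\bar u\cdot\nabla)\bar u=0\,,\qquad\bar u(0,\cdot)=u_0
\end{equation}
has a global classical solution. If $\varepsilon_0>0$ is small enough, in terms of the gas, $d$, $m$, $\delta$ and the norms in \textup{\textbf{(H2)}}, then \eqref{eq:euler}--\eqref{eq:state} has a global classical solution with these data, and
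\[
\Big(\big(\tfrac{\rho}{1-b\rho}\big)^{\frac{\gamma_0-1}2},\,u-\bar u,\,s\Big)\in\cE:=\CC^0(\R_+;\HH^m)\cap\CC^1(\R_+;\HH^{m-1})\,.
\]
\end{theorem}

In \cite{Grassin,LM,BDDN}, the map $y\mapsto x=y+tu_0(y)$ serves to estimate $\bar u$, while the gas is estimated in the variable $x$. Each order of derivation then has its own decay rate, and these rates must be matched in every product by interpolation. Moreover $\bar u$ is unbounded, so that even local existence needs a truncation. We write the whole system in the variable $y$. The transport by $\bar u$ disappears, and all the derivatives of an unknown obey the same bound. We thus need no weights depending on the order, no Gagliardo--Nirenberg case analysis and no separate isentropic case. Local uniqueness in cones, gluing and continuation are not needed either. The only existence theorem that we quote concerns linear symmetric systems on a bounded time interval.

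Several ingredients are borrowed. The symmetrisation is that of T.~Makino, S.~Ukai \& S.~Kawashima \cite{MUK}, as extended in \cite{LM}, and the splitting \eqref{eq:split} comes from \cite{Grassin}; both are proved again below. Changes of variables adapted to a linear velocity field go back to \cite{Serre}, and rescaled Lagrangian coordinates are used for nearly linear velocities with a free boundary in \cite{HJ,SS,PHJ}. Reducing global existence to a symmetric system whose non-integrable term has a good sign is also the principle of the Fuchsian method \cite{BOO}. The iteration, bounded in $\HH^m$ and contracting in $\LL^2$, is the classical one \cite{Kato,Majda}, with an exponential weight of Bielecki type.

Section \ref{sec:first} contains the symmetrisation and the solution of \eqref{eq:burgers}. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. The standard tools used along the way are gathered in Section \ref{sec:tools}.

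\section{Thermodynamics and preliminary properties}\label{sec:first}

We write $\|\cdot\|_k$ for the norm of $\HH^k(\R^d)$, and $\cA$ for the space of functions such that
\[
\|c\|_\cA=\|c\|_{\LL^\infty}+\|\nabla c\|_{m-1}<\infty\,.
\]
Thus $\HH^m\subset\cA\subset\mathbf W^{1,\infty}\cap\CC^1$, and \textbf{(H2)} says that $\D u_0\in\cA$. Constants $C$ depend only on the gas, $d$, $m$, $\delta$ and $\|\D u_0\|_\cA$. Since $m\geq2$, we have $\nu\geq2$ in both cases of the theorem.

\subsection{Symmetrisation}

Set $\kappa=\frac{\gamma_0-1}{2}$, so that $\kappa(\nu-1)=1$ and $\kappa(\nu+1)=\gamma_0$. In the variables
\[
\sigma=\frac{s}{\gamma_0c_v}\,,\qquad q=\Big(\frac{\ee^\sigma\rho}{1-b\rho}\Big)^{\kappa},
\]
the state law \eqref{eq:state} reads
\begin{equation}\label{eq:rho}
\rho=\frac{q^{\nu-1}}{\ee^\sigma+bq^{\nu-1}}\,,\qquad p=2\kappa q^{\nu+1}\,,\qquad e=\ee^\sigma q^2\,.
\end{equation}

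\begin{proposition}\label{prop:sym}
Denote $\Dt=\pt_t+u\cdot\nabla$ and $h=q+b\ee^{-\sigma}q^\nu$. If $(q,u,\sigma)$ is a $\CC^1$ solution of
\begin{equation}\label{eq:sym}
\Dt q+\kappa h\dv u=0\,,\qquad \Dt u+2\gamma_0\ee^\sigma h\nabla q=0\,,\qquad\Dt\sigma=0
\end{equation}
with $q\geq0$, then \eqref{eq:rho} defines a $\CC^1$ solution of \eqref{eq:euler}--\eqref{eq:state} with $0\leq\rho<1/b$.
\end{proposition}

\begin{proof}
As $\nu\geq2$, the functions \eqref{eq:rho} are $\CC^1$ on $\{q\geq0\}$, vacuum included. They satisfy
\[
\kappa h\,\pt_q\rho=\rho\,,\qquad 2\gamma_0\ee^\sigma h\rho=\pt_qp\,,\qquad\kappa h\rho\,\pt_qe=p\,.
\]
Hence \eqref{eq:sym} gives $\Dt\rho=-\rho\dv u$, $\rho\Dt u=-\nabla p$ and $\rho\Dt e=-p\dv u$, which imply \eqref{eq:euler}.
\end{proof}

\subsection{The Burgers flow}

\begin{proposition}\label{prop:flow}
Assume \textup{\textbf{(H2)}} and \textup{\textbf{(H3)}}. The matrices
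\[
M(t)=(1+t)(\Id+t\D u_0)^{-1}\,,\qquad K(t)=(\D u_0-\Id)M(t)
\]
are continuous functions of $t\in\R_+$ with values in $\cA$, of norm at most $C$, and
\begin{equation}\label{eq:split}
\D u_0\,M=\Id+\frac{K}{1+t}\,.
\end{equation}
With $X_t(y)=y+tu_0(y)$, the map $(t,y)\mapsto(t,X_t(y))$ is a $\CC^1$ diffeomorphism of $\R_+\times\R^d$, and $\bar u(t,X_t(y))=u_0(y)$ defines a classical solution of \eqref{eq:burgers}.
\end{proposition}

\begin{proof}
The matrices $G$ with $|G|\leq\|\D u_0\|_{\LL^\infty}$ and $\dist(\mathrm{Spec}\,G,\R_-)\geq\delta$ form a compact set $\mathcal G$. For $(\theta,G)\in[0,1]\times\mathcal G$, no eigenvalue of $(1-\theta)\Id+\theta G$ vanishes. On this compact set, the inverse of that matrix therefore coincides with a smooth compactly supported function $g(\theta,G)$. We have $M(t)=g(\frac t{1+t},\D u_0)$. Lemma \ref{lem:calc}(iii), applied to $g(\theta,\cdot)$ and to $g(\theta,\cdot)-g(\theta',\cdot)$, gives the bound and the continuity of $M$. The same argument with $(G-\Id)g$ applies to $K$. The identity \eqref{eq:split} is a rewriting of $(\Id+t\D u_0)M=(1+t)\Id$.

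Since $(\D X_t)^{-1}=M/(1+t)$ is bounded, $X_t$ is a diffeomorphism of $\R^d$ by Hadamard's global inversion theorem. Its inverse is $\CC^1$ in $(t,x)$ by the implicit function theorem. Differentiating $\bar u(t,X_t(y))=u_0(y)$ in $t$ yields \eqref{eq:burgers}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Change of variables}

Let
\[
a=\min(1,\kappa d)>0\,,\qquad\mu(t)=(1+t)^{-a}\,,\qquad\omega(t)=(1+t)^{-1-a}\,.
\]
Note that $\omega$ is integrable on $\R_+$. We take as new unknown $V=(Q,W,\Sigma)(t,y)$, where
\begin{equation}\label{eq:change}
(q,\,u-\bar u,\,\sigma)(t,X_t(y))=(\mu Q,\,\mu W,\,\Sigma)(t,y)\,.
\end{equation}
Denote $\nabla_M=M^{\mathbf T}\nabla_y=\sum_jM_j\pt_j$, where $M_j\in\R^d$ is the $j$-th column of $M^{\mathbf T}$. By the chain rule and \eqref{eq:split},
\begin{align*}
\nabla_x&=\frac{\nabla_M}{1+t}\,,&\Dt&=\pt_t+\omega W\cdot\nabla_M\,,\\
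\dv_xu&=\frac d{1+t}+\frac{\tr K}{(1+t)^2}+\omega\nabla_M\cdot W\,,&
\Dt\bar u&=\mu\Big(\frac{W}{1+t}+\frac{KW}{(1+t)^2}\Big)\,.
\end{align*}
Besides, $h=\mu H$ with $H=Q+b\mu^{\nu-1}\ee^{-\Sigma}Q^\nu$. After division of its first two equations by $\mu$, the system \eqref{eq:sym} becomes
\begin{equation}\label{eq:new}
\left\{\begin{aligned}
\Dt Q+\frac{\kappa d-a}{1+t}Q+\omega\kappa H\,\nabla_M\cdot W&=-\omega\kappa\Big(\frac{H\tr K}{(1+t)^{1-a}}+bd\mu^{\nu-2}\ee^{-\Sigma}Q^\nu\Big)\,,\\
\Dt W+\frac{1-a}{1+t}W+2\omega\gamma_0\ee^\Sigma H\,\nabla_MQ&=-\omega\,\frac{KW}{(1+t)^{1-a}}\,,\\
\Dt\Sigma&=0\,.
\end{aligned}\right.
\end{equation}
If $\nu$ is not an integer, then $\nu>m$, and we read $Q^\nu$ as $|Q|^\nu$. In all cases $Q\mapsto Q^\nu$ is then of class $\CC^m$ on $\R$.

We call $\omega F(V)$ the right-hand side of \eqref{eq:new}, leaving the dependence on $(t,y)$ implicit. The system takes the form
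\begin{equation}\label{eq:L}
L_VV=\omega F(V)\,,\qquad\text{where}\quad L_Z=\pt_t+\frac{\Lambda}{1+t}+\omega\sum_{j=1}^dA_j(Z)\pt_j\,,
\end{equation}
with $\Lambda=\Diag(\kappa d-a,1-a,\dots,1-a,0)$ and
\[
A_j(V)=(M_j\cdot W)\,\Id+\begin{pmatrix}0&\kappa HM_j^{\mathbf T}&0\\2\gamma_0\ee^\Sigma HM_j&0&0\\0&0&0\end{pmatrix}.
\]
It has two properties. First, for $S(V)=\Diag(2\gamma_0\ee^\Sigma/\kappa,1,\dots,1)$,
\begin{equation}\label{eq:P1}
SA_j\ \text{ is symmetric}\qquad\text{and}\qquad S\Lambda\geq0\,.
\end{equation}
Second, each entry of $A_j$ and $F$ is a finite sum of terms $c(t,y)g(V)$, where $g\in\CC^m$, $g(0)=0$, and $c:\R_+\to\cA$ is continuous and bounded. This follows from Proposition \ref{prop:flow}, because $a\leq1$ and $\nu\geq2$. By Lemma \ref{lem:calc} and the mean value theorem we get, for all $t\geq0$ and $\|Z\|_m,\|Z'\|_m\leq1$,
\begin{align}
\|A_j(Z)\|_m+\|F(Z)\|_m&\leq C\|Z\|_m\,,\label{eq:P2}\\
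|A_j(Z)-A_j(Z')|+|F(Z)-F(Z')|&\leq C|Z-Z'|\quad\text{pointwise}.\label{eq:P3}
\end{align}

\subsection{Energy estimate}

We say that $Z\in\CC^0(\R_+;\LL^2)$, with last component $\Sigma_Z$, is \emph{admissible} if
\begin{equation}\label{eq:adm}
\|Z(t)\|_m\leq1\,,\qquad\|\Sigma_Z(t)-\Sigma_Z(t')\|_{m-1}\leq\int_{t'}^t\omega\qquad\text{for }0\leq t'\leq t\,.
\end{equation}

\begin{lemma}\label{lem:energy}
Let $Z$ be admissible and $k\in\{0,m\}$. If $V\in\cE$ and $L_ZV=\omega f$ with $f\in\LL^\infty_{\rm loc}(\R_+;\HH^k)$, then
\[
\|V(t)\|_k\leq C\Big(\|V(0)\|_k+\int_0^t\omega\|f\|_k\Big)\qquad\text{for all }t\geq0\,.
\]
\end{lemma}

\begin{proof}
Write $S=S(Z)$ and $A_j=A_j(Z)$. Since $\HH^{m-1}\subset\LL^\infty$, \eqref{eq:P2} and \eqref{eq:adm} give
\[
C^{-1}\Id\leq S\leq C\,\Id\,,\qquad|\pt_tS|\leq C\omega\,,\qquad|\pt_j(SA_j)|\leq C\,.
\]
For $|\alpha|\leq k$, the function $V_\alpha=\pt^\alpha V$ solves $L_ZV_\alpha=\omega f_\alpha$, where $f_\alpha=\pt^\alpha f-\sum_j[\pt^\alpha,A_j]\pt_jV$. By Lemma \ref{lem:calc}(i), $\|f_\alpha\|_0\leq\|f\|_k+C\|V\|_k$. As $SA_j$ is symmetric, an integration by parts gives
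\begin{multline*}
\frac{\dd}{\dd t}\int SV_\alpha\cdot V_\alpha+\frac2{1+t}\int S\Lambda V_\alpha\cdot V_\alpha\\
=\int\Big(\pt_tS+\omega\sum_j\pt_j(SA_j)\Big)V_\alpha\cdot V_\alpha+2\omega\int Sf_\alpha\cdot V_\alpha\,.
\end{multline*}
(For $|\alpha|=m$, apply first a mollifier $J_\eta$ in $y$ and integrate in time. Since $A_j$ is Lipschitz in $y$, Friedrichs' lemma shows that $[A_j,J_\eta]\pt_jV_\alpha\to0$ in $\LL^1_{\rm loc}(\R_+;\LL^2)$ as $\eta\to0$.)

By \eqref{eq:P1}, the term containing $\Lambda$ is non-negative. So $N^2=\sum_{|\alpha|\leq k}\int SV_\alpha\cdot V_\alpha$, which is comparable to $\|V\|_k^2$, satisfies $(N^2)'\leq C\omega N(N+\|f\|_k)$. As $\int_0^\infty\omega=1/a$, Gronwall's lemma gives the result.
\end{proof}

\subsection{Global existence}

\begin{proposition}\label{prop:global}
If $\|V_0\|_m$ is small enough, then \eqref{eq:L} has a solution $V\in\cE$ with $V(0)=V_0$ and $\|V(t)\|_m\leq1$ for all $t\geq0$.
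\end{proposition}

\begin{proof}
Let $\lambda\geq1$, to be fixed below, and $\varphi(t)=\lambda^{-1}\exp\big(-\lambda\int_t^\infty\omega\big)$. Since $\varphi'=\lambda\omega\varphi$,
\[
0<\varphi(0)\leq\varphi(t)\leq\frac1\lambda\,,\qquad\int_0^t\omega\varphi\leq\frac{\varphi(t)}\lambda\,.
\]
Assume $\|V_0\|_m\leq\varphi(0)/\lambda$. Let $\cB$ be the set of admissible $Z$ such that $\|Z(t)\|_m\leq\varphi(t)$ for all $t$, with the distance
\[
\dist(Z,Z')=\sup_{t\geq0}\frac{\|Z(t)-Z'(t)\|_0}{\varphi(t)}\,.
\]
It contains $0$, and it is complete because closed balls of $\HH^m$ and $\HH^{m-1}$ are closed in $\LL^2$.

For $Z\in\cB$, let $V=\Phi(Z)\in\cE$ be the solution of the linear problem
\[
L_ZV=\omega F(Z)\,,\qquad V(0)=V_0\,.
\]
It is given on each $[0,T]$ by Theorem \ref{thm:linear}, after multiplication by $S(Z)$. Indeed, $Z$ and $S(Z)F(Z)$ are bounded in $\HH^m$ and continuous in $\LL^2$, hence continuous in $\HH^{m-1}\subset\LL^\infty$. The coefficients are bounded in $\cA$ by Lemma \ref{lem:calc}. The Lipschitz condition on $S(Z)$ follows from \eqref{eq:adm}, since $\HH^{m-1}$ is a Banach algebra.

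In the three estimates that follow, $C$ does not depend on $\lambda$. By Lemma \ref{lem:energy} and \eqref{eq:P2},
\begin{equation}\label{eq:a}
\|V(t)\|_m\leq C\Big(\|V_0\|_m+\int_0^t\omega\varphi\Big)\leq\frac C\lambda\,\varphi(t)\,.
\end{equation}
The last rows of $\Lambda$ and $F$ vanish, so that
\begin{equation}\label{eq:b}
\|\pt_t\Sigma_V\|_{m-1}\leq C\omega\|Z\|_m\|V\|_m\leq\frac C\lambda\,\omega\,.
\end{equation}
Finally, if $Z'\in\cB$ and $V'=\Phi(Z')$, then
\[
L_Z(V-V')=\omega\Big(F(Z)-F(Z')-\sum_j\big(A_j(Z)-A_j(Z')\big)\pt_jV'\Big)\,.
\]
Here $|\nabla V'|\leq C$ by \eqref{eq:a}. Thus Lemma \ref{lem:energy} with $k=0$ and \eqref{eq:P3} give
\begin{equation}\label{eq:c}
\|V(t)-V'(t)\|_0\leq C\int_0^t\omega\|Z-Z'\|_0\leq\frac C\lambda\,\varphi(t)\dist(Z,Z')\,.
\end{equation}
Fix $\lambda$ such that $C/\lambda\leq1/2$ in \eqref{eq:a}--\eqref{eq:c}. Then $\Phi$ maps $\cB$ into itself and is a contraction. Its fixed point $V=\Phi(V)$ lies in $\cE$ and solves \eqref{eq:L}.
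\end{proof}

\subsection{Conclusion}

With $\sigma_0=s_0/(\gamma_0c_v)$, the data of Theorem \ref{thm:main} correspond to
\[
V_0=\big(\ee^{(\kappa-\gamma_0)\sigma_0}\pi_0,\,0,\,\sigma_0\big)\,.
\]
For $\varepsilon_0\leq1$, \textbf{(H1)} and Lemma \ref{lem:calc} give $\|V_0\|_m\leq C\varepsilon_0$. So for $\varepsilon_0$ small, Proposition \ref{prop:global} provides a solution $V=(Q,W,\Sigma)\in\cE$ of \eqref{eq:new}. It is of class $\CC^1$, with $V$ and $\nabla V$ bounded.

\paragraph{Positivity of the density.}
The first equation of \eqref{eq:new} gives
\[
|\pt_tQ+\omega(MW)\cdot\nabla Q|\leq C|Q|\,.
\]
The field $\omega MW$ is continuous, bounded and Lipschitz in $y$, so every point is joined to $\{t=0\}$ by one of its integral curves. Along such a curve, $Q$ vanishes everywhere or nowhere, by Gronwall's lemma. As $Q(0,\cdot)\geq0$, we obtain $Q\geq0$. Hence \eqref{eq:change} defines a $\CC^1$ solution of \eqref{eq:sym} with $q\geq0$. Proposition \ref{prop:sym} turns it into a global classical solution of \eqref{eq:euler}--\eqref{eq:state} with data $(\rho_0,u_0,s_0)$.

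\paragraph{Regularity.}
Since $A_j(0)=0$ and $F(0)=0$, \eqref{eq:L} and \eqref{eq:P3} give $|\pt_tV|\leq C|V|$ at each fixed $y$. Therefore $V(t)$ vanishes outside the support of $V_0$, which is compact by \textbf{(H4)}. Now
\[
\Big(\big(\tfrac\rho{1-b\rho}\big)^\kappa,\,u-\bar u,\,s\Big)(t,X_t(y))=\big(\mu\,\ee^{-\kappa\Sigma}Q,\ \mu W,\ \gamma_0c_v\Sigma\big)(t,y)\,.
\]
The right-hand side belongs to $\cE$, because the power series of $\ee^{-\kappa\Sigma}Q$ converges in each Banach algebra $\CC^0([0,T];\HH^m)\cap\CC^1([0,T];\HH^{m-1})$. By Lemma \ref{lem:back}, it remains in $\cE$ when expressed in the variable $x$. This proves Theorem \ref{thm:main}.\qed

\begin{remark}
Hypothesis \textbf{(H4)} serves only to obtain $\CC^1(\R_+;\HH^{m-1})$ in the variable $x$. Decay rates follow after the fact: iterating \eqref{eq:sharp} below and using $\|V\|_m\leq1$, we find
\[
\|\D^k(q,u-\bar u)(t)\|_{\LL^2}\leq C(1+t)^{\frac d2-k-\min(1,\kappa d)}\,,\qquad0\leq k\leq m\,.
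\]
These are the rates stated in \cite{BDDN} for an isentropic perfect gas.
\end{remark}

\section{Technical tools}\label{sec:tools}

\subsection{Linear symmetric systems}

We use the following special case of \cite[Theorem I]{Kato}, which allows more generally coefficients in uniformly local Sobolev spaces. We use none of the estimates that accompany it.

\begin{theorem}[Kato]\label{thm:linear}
Let $m>1+d/2$ be an integer. Let $S,B_0,\dots,B_d$ be matrix-valued functions in $\CC^0([0,T];\LL^\infty)$, bounded in $\cA$ uniformly in $t$. Assume that $S,B_1,\dots,B_d$ are symmetric, that $S$ is uniformly positive definite, and that $\|S(t)-S(t')\|_{m-1}\leq\ell|t-t'|$ for some $\ell$. Then for $V_0\in\HH^m$ and $f\in\LL^\infty(0,T;\HH^m)\cap\CC^0([0,T];\HH^{m-1})$, the problem
\[
S\pt_tV+\sum_{j=1}^dB_j\pt_jV+B_0V=f\,,\qquad V(0)=V_0
\]
has a unique solution in $\CC^0([0,T];\HH^m)\cap\CC^1([0,T];\HH^{m-1})$.
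\end{theorem}

\subsection{Products and compositions}

The next inequalities are classical ones of Moser type (see \cite{Majda}). We include the proof because elements of $\cA$ need not be in $\LL^2$, and because $g$ is only $\CC^m$.

\begin{lemma}\label{lem:calc}
The spaces $\HH^{m-1}$ and $\HH^m$ are Banach algebras, and the following hold.
\begin{enumerate}
\item[(i)] $\|[\pt^\alpha,c]f\|_0\leq C\|c\|_\cA\|f\|_{|\alpha|-1}$ for $1\leq|\alpha|\leq m$.
\item[(ii)] $\|cf\|_k\leq C\|c\|_\cA\|f\|_k$ for $0\leq k\leq m$.
\item[(iii)] Let $\|Z\|_\cA\leq R$, let $g\in\CC^m$, and let $|g|_R$ be its $\CC^m$ norm on the closed ball of radius $R$. Then $\|g(Z)\|_\cA\leq C_R|g|_R$. If moreover $g(0)=0$ and $Z\in\HH^m$, then $\|g(Z)\|_m\leq C_R|g|_R\|Z\|_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $n=m-1>d/2$. For $0\leq k\leq n$, Sobolev's theorem gives $\HH^{n-k}\subset\LL^r$ whenever $\frac k{2n}\leq\frac1r\leq\frac12$. If $k_i\geq0$ and $k_1+\dots+k_l\leq n$, we can choose such exponents $r_i$ with $\sum1/r_i=1/2$. H\"older's inequality then gives
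\begin{equation}\label{eq:holder}
\|f_1\cdots f_l\|_0\leq C\|f_1\|_{n-k_1}\cdots\|f_l\|_{n-k_l}\,.
\end{equation}
With the Leibniz rule, this shows that $\HH^n$ is an algebra.

The commutator in (i) is a combination of terms $\pt^\beta c\,\pt^{\alpha-\beta}f$ with $\beta\neq0$, to which we apply \eqref{eq:holder} with $k_1=|\beta|-1$ and $k_2=m-|\beta|$. Point (ii) follows from (i), and shows that $\HH^m$ is an algebra.

For $1\leq|\alpha|\leq m$, $\pt^\alpha(g(Z))$ is a combination of terms $\D^lg(Z)(\pt^{\beta_1}Z,\dots,\pt^{\beta_l}Z)$ with $1\leq l\leq m$, $\beta_i\neq0$ and $\sum\beta_i=\alpha$. By \eqref{eq:holder} with $k_i=|\beta_i|-1$, each has $\LL^2$ norm at most $C|g|_R\|\nabla Z\|_n^l$. Moreover $|g(Z)|\leq|g|_R$, and $|g(Z)|\leq C|g|_R|Z|$ if $g(0)=0$. This proves (iii).
\end{proof}

\begin{lemma}\label{lem:back}
With the notation of Proposition \ref{prop:flow}, set $f^\sharp(t,x)=f(t,X_t^{-1}(x))$. If $f\in\cE$ vanishes for $y$ outside a fixed compact set, then $f^\sharp\in\cE$.
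\end{lemma}

\begin{proof}
The bound $|\det\D X_t|\leq C(1+t)^d$ and the chain rule give
\begin{equation}\label{eq:sharp}
\|f^\sharp(t)\|_0\leq C(1+t)^{d/2}\|f(t)\|_0\,,\qquad\nabla(f^\sharp)=\frac{(\nabla_Mf)^\sharp}{1+t}\,.
\end{equation}
We claim that $f\mapsto f^\sharp$ preserves $\CC^0(\R_+;\HH^k)$ for $0\leq k\leq m$, with no condition on the support. For $k=0$, the inequality in \eqref{eq:sharp} and density reduce the claim to the case where $f$ is independent of $t$, continuous and compactly supported. It then follows from dominated convergence. For $k\geq1$ it follows by induction from the identity in \eqref{eq:sharp}, Lemma \ref{lem:calc}(ii) and $M\in\CC^0(\R_+;\cA)$.

Finally,
\[
\pt_t(f^\sharp)=\Big(\pt_tf-\frac{u_0\cdot\nabla_Mf}{1+t}\Big)^\sharp.
\]
By the assumption on the support, we may replace $u_0$ here by $\chi u_0\in\cA$, for a suitable $\chi\in\CC_c^\infty$. The claim with $k=m-1$ then gives $\pt_t(f^\sharp)\in\CC^0(\R_+;\HH^{m-1})$.
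\end{proof}

{\small
\begin{thebibliography}{99}
\bibitem{BOO} F.~Beyer, T.~A. Oliynyk and J.~A. Olvera-Santamar\'ia. The Fuchsian approach to global existence for hyperbolic equations. arXiv:1907.04071.
\bibitem{BDDN} X.~Blanc, R.~Danchin, B.~Ducomet and \v S.~Ne\v casov\'a. The global existence issue for the compressible Euler system with Poisson or Helmholtz couplings. arXiv:1906.08075.
\bibitem{Grassin} M.~Grassin. Global smooth solutions to Euler equations for a perfect gas. \emph{Indiana Univ. Math. J.}, 47:1397--1432, 1998.
\bibitem{GS} M.~Grassin and D.~Serre. Existence de solutions globales et r\'eguli\`eres aux \'equations d'Euler pour un gaz parfait isentropique. \emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 325:721--726, 1997.
\bibitem{HJ} M.~Had\v zi\'c and J.~Jang. Expanding large global solutions of the equations of compressible fluid mechanics. arXiv:1610.01666.
\bibitem{Kato} T.~Kato. The Cauchy problem for quasi-linear symmetric hyperbolic systems. \emph{Arch. Rational Mech. Anal.}, 58:181--205, 1975.
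\bibitem{LM} M.~L\'ecureux-Mercier. Global smooth solutions of Euler equations for Van der Waals gases. \emph{SIAM J. Math. Anal.}, 43, 2011. arXiv:1003.4903.
\bibitem{Majda} A.~Majda. \emph{Compressible fluid flow and systems of conservation laws in several space variables}. Springer, 1984.
\bibitem{MUK} T.~Makino, S.~Ukai and S.~Kawashima. Sur la solution \`a support compact de l'\'equation d'Euler compressible. \emph{Japan J. Appl. Math.}, 3:249--257, 1986.
\bibitem{PHJ} S.~Parmeshwar, M.~Had\v zi\'c and J.~Jang. Global expanding solutions of compressible Euler equations with small initial densities. arXiv:1904.01122.
\bibitem{Serre} D.~Serre. Solutions classiques globales des \'equations d'Euler pour un fluide parfait compressible. \emph{Ann. Inst. Fourier}, 47:139--153, 1997.
\bibitem{SS} S.~Shkoller and T.~C. Sideris. Global existence of near-affine solutions to the compressible Euler equations. \emph{Arch. Rational Mech. Anal.}, 234, 2019. arXiv:1710.08368.
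\end{thebibliography}}

\end{document}
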